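\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\ov}{\overline}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of weak universality]{A short proof of weak universality for fractional nonlinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weak universality theorem of Sun, Tzvetkov and Xu for the fractional wave equation on $\T^2$. A second moment computation shows that the nonlinear part of the solution can be estimated in the algebra $H^s\cap L^\infty$, uniformly in the cutoff. Convergence then follows from Gronwall's lemma, with no Strichartz estimate and no invariant measure for the equations of high degree. The argument covers $\alpha>\frac67$ instead of $\alpha>\frac89$, and the only sign condition is on the quartic coefficient of the averaged potential. We also give a short proof of the convergence of the Gibbs measures in the full range $\alpha>\frac34$.
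\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The microscopic and macroscopic models}

Let $\alpha\in(\frac34,1)$, put $\beta=1-\alpha$, and let $V$ be an even polynomial of degree $2m\geq4$. Sun, Tzvetkov and Xu \cite{STX} considered the weakly nonlinear equation
\[
\partial_t^2\tilde u+|\nabla|^{2\alpha}\tilde u+N^{2-4\alpha}\,\widetilde\Pi V'(\tilde u)=0
\]
on the square torus of side $2\pi N$, where $\widetilde\Pi$ keeps the frequencies of size at most one. The rescaled field $u_N(t,x)=N^\beta\tilde u(N^\alpha t,Nx)$ lives on $\T^2=(\R/2\pi\Z)^2$ and solves
\begin{equation}\label{eq:u}
\partial_t^2u_N+|\nabla|^{2\alpha}u_N+\Pi_NV_N'(u_N)=0,\qquad V_N(y)=N^{4\beta}V(y/N^\beta),
\end{equation}
where $\Pi_N$ projects onto the frequencies $|k|\leq N$. The initial data are $(\phi_N,\psi_N)=(\Pi_N\phi,\Pi_N\psi)$, with
\[
\phi=\frac1{2\pi}\sum_{k\in\Z^2}\frac{g_k}{\scal{k}^\alpha}e^{ik\cdot x},\qquad
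\psi=\frac1{2\pi}\sum_{k\in\Z^2}h_ke^{ik\cdot x},\qquad
\scal{k}=(1+|k|^{2\alpha})^{\frac1{2\alpha}}.
\]
Here $g_k,h_k$ are standard complex Gaussians (real for $k=0$), independent apart from the relations $g_{-k}=\ov{g_k}$ and $h_{-k}=\ov{h_k}$. We call $\mu$ the law of $\phi$.

\subsection{The averaged potential}

Set
\[
\widetilde\sigma_N^2=\E\,\phi_N(x)^2,\qquad \sigma_N^2=N^{-2\beta}\widetilde\sigma_N^2,\qquad
\sigma^2=\frac1{4\pi^2}\int_{|\xi|\leq1}|\xi|^{-2\alpha}\,d\xi,
\]
and
\[
\ov a_{j,N}=\frac{\E V^{(2j)}(\mathcal N(0,\sigma_N^2))}{(2j)!},\qquad
\ov a_j=\frac{\E V^{(2j)}(\mathcal N(0,\sigma^2))}{(2j)!}.
\]
Thus $\sum_j\ov a_jy^{2j}$ is the averaged potential $\E V(y+\mathcal N(0,\sigma^2))$.

\begin{assumption}\label{as}
$\ov a_1=0$ and $\ov a_2>0$.
\end{assumption}

Under this assumption, comparing a sum with an integral (Appendix~\ref{app}) gives a constant $\lambda_0\in\R$ such that
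\begin{equation}\label{eq:coef}
\ov a_{j,N}=\ov a_j+O(N^{-2\beta}),\qquad N^{2\beta}\,\ov a_{1,N}=\lambda_0+O(N^{-2\beta}).
\end{equation}

\subsection{Wave dynamics}

We compare $u_N$ with the solution $v_N$, with the same data, of the renormalised cubic equation
\begin{equation}\label{eq:v}
\partial_t^2v_N+|\nabla|^{2\alpha}v_N+2\lambda_0v_N+4\ov a_2\,\Pi_N\big(v_N^3-3\widetilde\sigma_N^2v_N\big)=0.
\end{equation}
Both equations are finite-dimensional Hamiltonian systems. By conservation of energy $v_N$ is global, and so is $u_N$ if $V$ is bounded below. With $\dD=\scal{\nabla}$, let
\[
S(t)=\frac{\sin(t\dD^\alpha)}{\dD^\alpha},\qquad z(t)=\cos(t\dD^\alpha)\phi+S(t)\psi,\qquad z_N=\Pi_Nz.
\]
The main result is the following.

\begin{thm}\label{th:dyn}
Let $\alpha\in(\frac67,1)$ and $s<4\alpha-3$, and let $V$ satisfy Assumption~\ref{as}. There are $\delta>0$ and a random function $w\in C(\R;H^s\cap L^\infty)$ such that, almost surely, for every $T>0$, the solution $u_N$ exists on $[-T,T]$ for all large $N$ and
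\[
\|u_N-z_N-w\|_{C([-T,T];H^s\cap L^\infty)}+\|v_N-z_N-w\|_{C([-T,T];H^s\cap L^\infty)}=O(N^{-\delta}).
\]
In particular, almost surely, $v_N$ converges in the sense of distributions on $\R\times\T^2$, and $u_N-v_N\to0$ in $C([-T,T];H^\gamma)$ for all $T>0$ and $\gamma<\alpha-1$.
\end{thm}

The last assertion is \cite[Theorem~1.5]{STX}, where it is proved for $\alpha>\frac89$ and under the additional condition
\begin{equation}\label{eq:pos}
\sum_{j=2}^m\ov a_jy^{2j-4}>0\qquad\text{for all }y\in\R.
\end{equation}

\subsection{Convergence of the measures}

Let $H_n(y;v)$ be the monic Hermite polynomial of degree $n$ and variance $v$. Expanding $V_N(y)-\frac12y^2$ in these polynomials and discarding the constant term, we obtain
\begin{equation}\label{eq:U}
U_N(y)=\sum_{j=1}^mc_{j,N}\,N^{-(2j-4)_+\beta}H_{2j}(y;\widetilde\sigma_N^2),\qquad c_{j,N}=c_j+O(N^{-2\beta}).
\end{equation}
Here $c_{1,N}=N^{2\beta}\ov a_{1,N}-\frac12$ and $c_1=\lambda_0-\frac12$, while $c_{j,N}=\ov a_{j,N}$ and $c_j=\ov a_j$ for $j\geq2$. Equation \eqref{eq:u} becomes
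\begin{equation}\label{eq:mass}
\partial_t^2u_N+\dD^{2\alpha}u_N+\Pi_NU_N'(u_N)=0.
\end{equation}
Equation \eqref{eq:v} is \eqref{eq:mass} with $U_N$ replaced by
\[
U_N^\flat(y)=c_1H_2(y;\widetilde\sigma_N^2)+c_2H_4(y;\widetilde\sigma_N^2),
\]
which is again of the form \eqref{eq:U}, with $m=2$. A superscript $\flat$ will mark the objects built from $U_N^\flat$. Writing $\diamond$ for Wick powers, we put
\[
I_N(f)=\int_{\T^2}U_N(f)\,dx,\qquad I(\phi)=\int_{\T^2}\big(c_1\phi^{\diamond2}+c_2\phi^{\diamond4}\big)\,dx.
\]

\begin{thm}\label{th:meas}
Let $\alpha\in(\frac34,1)$, and suppose that $\ov a_1=0$ and that \eqref{eq:pos} holds. For every $p\in[1,\infty)$,
\[
\sup_N\big|\log\E\,e^{-pI_N(\phi_N)}\big|<\infty\qquad\text{and}\qquad
\E\big|e^{-I_N(\phi_N)}-e^{-I(\phi)}\big|^p\to0.
\]
Hence the normalised Gibbs densities converge in $L^p(\mu)$.
\end{thm}

\begin{rmk}
This is \cite[Theorem~1.10]{STX}. The proof given there also discards the $H_2$ component of $V_N$, and the limit is accordingly written without $\lambda_0$. That convention amounts to taking $c_{1,N}=-\frac12$, which our proof allows.

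If the polynomial in \eqref{eq:pos} takes a negative value, the partition functions diverge \cite[Proposition~1.12]{STX}. Theorem~\ref{th:dyn} shows that under Assumption~\ref{as} the dynamics converge even then.
\end{rmk}

\subsection{Comparison with earlier work}

The study of weak universality goes back to Hairer and Quastel \cite{HQ} for the KPZ equation. For wave equations, see Gubinelli, Koch and Oh \cite{GKO}. The obstacle in \eqref{eq:u} is that arbitrarily high powers of $u_N-z_N$ occur, while the wave propagator is not bounded on $L^\infty$.

In \cite{STX} this is overcome by an argument of Bourgain--Bulut type. The invariant measure of \eqref{eq:u} yields an $L^\infty$ bound of size $N^{\beta+}$, and a Strichartz estimate recovers a negative power of $N$. The cubic equation is globalised by Bourgain's iteration. The two flows are then compared on short time intervals, first for dyadic $N$ and then for all $N$. Three-dimensional versions are due to Liu, Tzvetkov and Wang \cite{LTW} and to Liu \cite{Liu}. They too rest on the Gibbs measures of the approximating equations. For the cubic equation alone, Forcella and Pocovnicu \cite{FP} obtain global solutions for $\alpha>\frac56$ by means of Strichartz estimates. We do not reach that range.

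Our observation is that $u_N-z_N$ is bounded uniformly in $N$, for an elementary reason. If $K_\tau$ is the kernel of $S(\tau)$ and $\Xi$ is a Wick power, then
\[
|S(\tau)(\Xi g)(x)|\leq\|K_\tau(x-\cdot)\,\Xi\|_{H^{-s}}\|g\|_{H^s}.
\]
Both $K_\tau$ and $\Xi$ have negative Sobolev regularity. However, $K_\tau$ is deterministic and the Fourier coefficients of $\Xi$ are orthogonal, so their product can be estimated in mean square. Only the size of the symbol of $S(\tau)$ enters. We can therefore work in the algebra $H^s\cap L^\infty$, where the degree of $V$ plays no role and the two flows can be compared like solutions of ordinary differential equations.

The other ingredients are known. The splitting $u_N=z_N+w_N$ is that of Bourgain \cite{Bo} and Da Prato and Debussche \cite{DPD}. Random operators are treated as part of the data in, for instance, \cite{Bo,GKO2}. Forlano and Zine \cite{FZ} have developed an $L^\infty$ theory for the hyperbolic sinh-Gordon model, where $\alpha=1$, based on the explicit wave kernel and on Gaussian multiplicative chaos. Our global bound for the cubic equation comes from inserting a stationary solution into Duhamel's formula, as in \cite{DPD}; see \cite{BDNY,LTW} for related arguments for waves.

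For Theorem~\ref{th:meas} we follow the strategy of \cite{BG,STX}: shift the field, then absorb the mixed terms into the coercive ones. As in \cite{FT,LTW}, a pathwise bound over all shifts suffices. We use an inequality of Maurey \cite{Ma} in place of the Bou\'e--Dupuis formula, and one H\"older inequality in place of the case analysis of \cite{STX}.

\subsection{Notations and conventions}

We write $\widehat f(k)=(2\pi)^{-2}\int fe^{-ik\cdot x}dx$, $\scal{f,g}=\int fg\,dx$ and $\|f\|_{H^s}=\|\dD^sf\|_{L^2}$. Also $\Delta_yf=f(\cdot+y)-f$ and $t_+=\max(t,0)$. The space of real trigonometric polynomials with frequencies $|k|\leq N$ is $E_N$. Implicit constants may depend on $V$, $T$ and the exponents, but not on $N$. The small number $\delta>0$ may decrease from line to line. It never depends on $T$ or on the order $p$ of a moment.

\subsection{Organization of the article}

Section~\ref{sec:prelim} collects standard estimates on products and Wick powers. Theorem~\ref{th:meas} is proved in Section~\ref{sec:meas}. Theorem~\ref{th:dyn} is proved in Section~\ref{sec:dyn}, which uses Section~\ref{sec:meas} only for the quartic potential $U_N^\flat$. Two lattice sums are left to the appendix.

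\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces and products}

Let $(\bP_j)_{j\geq-1}$ be the smooth Littlewood--Paley projectors, and set
\[
\|\Xi\|_{B^{-r}}=\sum_j2^{-jr}\|\bP_j\Xi\|_{L^\infty}.
\]
For $0<r<1$, Plancherel's theorem gives
\begin{equation}\label{eq:diff}
\|\Delta_yg\|_{L^2}\lesssim|y|^r\|g\|_{H^r},\qquad
\|g\|_{H^r}^2\sim\|g\|_{L^2}^2+\int_{\R^2}\frac{\|\Delta_yg\|_{L^2}^2}{|y|^{2+2r}}\,dy.
\end{equation}
The second formula and the identity $\Delta_y(gh)=g(\cdot+y)\Delta_yh+h\Delta_yg$ show that $H^r\cap L^\infty$ is an algebra.

\begin{lem}\label{le:prod}
For $0<r<1$ and smooth $f,g$,
\begin{align}
|\scal{\Xi,f}|&\lesssim\|\Xi\|_{B^{-r}}\Big(\|f\|_{L^1}+\sup_{y\neq0}|y|^{-r}\|\Delta_yf\|_{L^1}\Big),\label{eq:dual}\\
\|\Xi g\|_{H^{-r}}&\lesssim\|\Xi\|_{B^{-r}}\|g\|_{H^r}.\label{eq:prod}
\end{align}
The product and the bound \eqref{eq:prod} extend to $g\in H^r$ by density.
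\end{lem}

\begin{proof}
Write $\scal{\Xi,f}=\sum_j\scal{\bP_j\Xi,\widetilde\bP_jf}$ with slightly wider projectors $\widetilde\bP_j$. We have $\|\widetilde\bP_{-1}f\|_{L^1}\lesssim\|f\|_{L^1}$. For $j\geq0$ we have $\widetilde\bP_jf=\int_{\R^2}\chi(y)\Delta_{2^{-j}y}f\,dy$, where $\chi$ is a Schwartz function of mean zero. This gives \eqref{eq:dual}. Taking $f=gh$ and using Cauchy--Schwarz and \eqref{eq:diff}, we get $|\scal{\Xi g,h}|\lesssim\|\Xi\|_{B^{-r}}\|g\|_{H^r}\|h\|_{H^r}$, which is \eqref{eq:prod}.
\end{proof}

\subsection{Stationary fields}

By a \emph{stationary field} we mean a random distribution $\Xi$ whose Fourier coefficients are pairwise orthogonal in $L^2(\Omega)$ and belong to the Wiener chaos of order at most $2m$. On that space the $L^p(\Omega)$ norms, $2\leq p<\infty$, are equivalent by hypercontractivity \cite[Chapter~5]{Ja}. For $0<a<1$, put
\[
[\Xi]_a=\sup_k\,\scal{k}^{1-a}\|\widehat\Xi(k)\|_{L^2(\Omega)}.
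\]
The next lemma is the usual regularity criterion, as in \cite{MWX}.

\begin{lem}\label{le:mom}
Let $\Xi$ be a stationary field, $2\leq p<\infty$ and $r>a$. For every deterministic trigonometric polynomial $f$,
\[
\|\scal{\Xi,f}\|_{L^p(\Omega)}\lesssim[\Xi]_a\|f\|_{H^{a-1}},\qquad
\|\Xi\|_{L^p(\Omega;B^{-r})}\lesssim[\Xi]_a.
\]
\end{lem}

\begin{proof}
The first bound follows from orthogonality when $p=2$, and then from hypercontractivity. It gives $\|\bP_j\Xi(x)\|_{L^p(\Omega)}\lesssim2^{ja}[\Xi]_a$ for each $x$. By Bernstein's inequality, $\|\bP_j\Xi\|_{L^p(\Omega;L^\infty)}\lesssim2^{j(a+2/p)}[\Xi]_a$. We may increase $p$ until $a+2/p<r$, and sum in $j$.
\end{proof}

We pass from moments to almost sure bounds through the implication
\begin{equation}\label{eq:as}
\|Z_N\|_{L^p(\Omega)}\lesssim_pN^{-\delta}\ \text{ for all }p<\infty\quad\Longrightarrow\quad Z_N=O(N^{-\delta/2})\ \text{ almost surely}.
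\end{equation}
It holds because $\E\sum_N|N^{\delta/2}Z_N|^p<\infty$ for $p>2/\delta$.

\subsection{Renormalisation}

Let $\phi_N^{\diamond n}=H_n(\phi_N;\widetilde\sigma_N^2)$. Since $\mu$ is translation invariant, linear combinations of these Wick powers, and their limits, are stationary fields. The weights $\rho_a(k)=\scal{k}^{2a-2}$ satisfy (see Appendix~\ref{app})
\begin{equation}\label{eq:conv}
\rho_a*\rho_b\lesssim\rho_{a+b}\qquad\text{if }a,b>0\text{ and }a+b<1.
\end{equation}

\begin{lem}\label{le:wick}
Let $n\geq0$ and $0<a<1$. Then $[\phi_N^{\diamond n}]_a\lesssim N^{(n\beta-a)_+}$. If $a>n\beta$, there is a limit $\phi^{\diamond n}$ with $[\phi^{\diamond n}-\phi_N^{\diamond n}]_a\lesssim N^{n\beta-a}$.
\end{lem}

\begin{proof}
We may assume $n\geq1$. Let $\Gamma_N=(2\pi)^{-2}\rho_\beta\mathbf 1_{|k|\leq N}$. For $M\geq N$, Wick's formula reads $\E[\phi_M^{\diamond n}(x)\phi_N^{\diamond n}(y)]=n!\,(\sum_k\Gamma_N(k)e^{ik\cdot(x-y)})^n$. Hence the Fourier coefficients of $\phi_N^{\diamond n}$ and of $\phi_M^{\diamond n}-\phi_N^{\diamond n}$ have second moments
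\[
n!\,\Gamma_N^{*n}\qquad\text{and}\qquad n!\,(\Gamma_M^{*n}-\Gamma_N^{*n})\lesssim(\Gamma_M-\Gamma_N)*\rho_\beta^{*(n-1)}
\]
respectively. The first claim follows from \eqref{eq:conv} and $\Gamma_N\lesssim N^{2(\beta-a/n)_+}\rho_{a/n}$. The second follows from \eqref{eq:conv} and $\Gamma_M-\Gamma_N\leq N^{2(n\beta-a)}\rho_{a-(n-1)\beta}$.
\end{proof}

Let $U_N$ be any sequence of the form \eqref{eq:U}. Since $H_n'=nH_{n-1}$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
U_N(\phi_N+h)=\sum_{\ell=0}^{2m}\Xi_{\ell,N}h^\ell,\qquad
\Xi_{\ell,N}=\sum_{j=1}^m\binom{2j}{\ell}c_{j,N}N^{-(2j-4)_+\beta}\phi_N^{\diamond(2j-\ell)},
\end{equation}
where terms with $\ell>2j$ are zero. With the same convention, put
\[
\Xi_\ell=c_1\binom2\ell\phi^{\diamond(2-\ell)}+c_2\binom4\ell\phi^{\diamond(4-\ell)}.
\]
These fields are the same for $U_N$ and for $U_N^\flat$.

\begin{cor}\label{co:Xi}
If $(4-\ell)_+\beta<a<1$, then $[\Xi_\ell]_a<\infty$ and $[\Xi_{\ell,N}-\Xi_\ell]_a\lesssim N^{-\delta}$.
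\end{cor}

\begin{proof}
The terms $j=1,2$ converge at a polynomial rate by the second part of Lemma~\ref{le:wick}. By the first part, a term with $j\geq3$ is $O(N^{-2\beta}+N^{(4-\ell)\beta-a})$.
\end{proof}

Taking $\ell=0$, pairing with the function $1$ and using \eqref{eq:as}, we obtain
\begin{equation}\label{eq:Iconv}
I_N(\phi_N)\to I(\phi)\qquad\text{almost surely}.
\end{equation}

\section{Convergence of the Gibbs measures}\label{sec:meas}

\subsection{An inequality for the partition function}

The Pr\'ekopa--Leindler inequality (see \cite[(1.1)]{BL}) says that if nonnegative measurable functions on a Euclidean space satisfy $f_1(x)f_2(y)\leq f_3(\frac{x+y}2)^2$ for all $x,y$, then $\int f_1\int f_2\leq(\int f_3)^2$.

\begin{lem}[Maurey \cite{Ma}]\label{le:maurey}
Let $F,G:E_N\to\R$ be measurable, with $\E|G(\phi_N)|<\infty$. If $F(f+h)\leq G(f)+\frac14\|h\|_{H^\alpha}^2$ for all $f,h\in E_N$, then $\E e^{F(\phi_N)}\leq e^{\E G(\phi_N)}$.
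\end{lem}

\begin{proof}
The density of $\phi_N$ on $E_N$ is proportional to $f_3=\exp(-\frac12\|\cdot\|_{H^\alpha}^2)$. By the parallelogram law, the inequality above applies to $f_1=e^Ff_3$ and $f_2=e^{-G}f_3$. Thus $\E e^{F(\phi_N)}\,\E e^{-G(\phi_N)}\leq1$, and Jensen's inequality concludes.
\end{proof}

\subsection{The uniform bound}

\begin{prop}\label{pr:unif}
Let $U_N$ be of the form \eqref{eq:U}, with $c_m>0$ and $\sum_{j=2}^mc_jy^{2j-4}>0$ on $\R$. Then $\sup_N\E e^{-pI_N(\phi_N)}<\infty$ for every $p\in[1,\infty)$.
\end{prop}

Here we understand that $c_{m,N}>0$ for every $N$. This holds in our applications, where $c_{m,N}=c_m$.

\begin{proof}
Each $U_N$ is bounded below, so we may take $N$ large. For $h\in E_N$, set
\[
\eE=1+\|h\|_{H^\alpha}^2+\int_{\T^2}h^4\big(1+(h/N^\beta)^{2m-4}\big)\,dx.
\]
We expand $I_N(\phi_N+h)$ by \eqref{eq:taylor}. The terms with $\ell=0$ add up to $I_N(\phi_N)$.

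\medskip\noindent\emph{Step 1: the terms with $\ell=2j$.}
For large $N$ we have $\sum_{j\geq2}c_{j,N}y^{2j-4}\gtrsim1+y^{2m-4}$. Take $y=h/N^\beta$, multiply by $h^4$, and absorb the quadratic term into the quartic one. This gives constants $c,C>0$ such that
\begin{equation}\label{eq:coer}
p\sum_{j=1}^mc_{j,N}N^{-(2j-4)_+\beta}\int_{\T^2}h^{2j}\,dx+\frac14\|h\|_{H^\alpha}^2\geq c\,\eE-C.
\end{equation}

\medskip\noindent\emph{Step 2: the terms with $1\leq\ell\leq2j-1$.}
Put
\[
\theta=\frac2{\ell+1},\qquad\kappa=\frac{\ell\,(\ell-3)_+}{\ell+1},\qquad
\vartheta=\frac\theta2+\frac{\ell-\theta}{\ell+1}=1-\frac{\theta}{\ell+1}<1.
\]
The definition of $\eE$ gives $\int|h|^{\ell+1}\lesssim N^{(\ell-3)_+\beta}\eE$. Moreover,
\[
|\Delta_y(h^\ell)|\lesssim|\Delta_yh|^\theta\big(|h|+|h(\cdot+y)|\big)^{\ell-\theta}.
\]
So \eqref{eq:dual}, H\"older's inequality and \eqref{eq:diff} yield, for any $\Xi$,
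\[
|\scal{\Xi,h^\ell}|\lesssim\|\Xi\|_{B^{-\alpha\theta}}\|h\|_{H^\alpha}^\theta\|h\|_{L^{\ell+1}}^{\ell-\theta}
\lesssim\|\Xi\|_{B^{-\alpha\theta}}N^{\kappa\beta}\eE^{\vartheta}.
\]
The term $(j,\ell)$ of the expansion is therefore $O(Q_{j,\ell}\,\eE^\vartheta)$, where
\[
Q_{j,\ell}=N^{(\kappa-(2j-4)_+)\beta}\,\|\phi_N^{\diamond(2j-\ell)}\|_{B^{-\alpha\theta}}.
\]
Since $\alpha>\frac34$, we have $3\beta\theta<\alpha\theta$. Lemmas~\ref{le:mom} and~\ref{le:wick} with $a=3\beta\theta$ give, for every finite $q$,
\[
\|Q_{j,\ell}\|_{L^q(\Omega)}\lesssim N^{(\kappa-(2j-4)_+)\beta}+N^{(\kappa+4-\ell-3\theta)\beta}\lesssim1.
\]
Indeed $\kappa\leq(\ell-3)_+\leq(2j-4)_+$, and $\kappa+4-\ell$ equals $3\theta$ for $\ell=1,2$ and $2\theta$ for $\ell\geq3$.

\medskip\noindent\emph{Step 3: conclusion.}
As $\vartheta<1$, Young's inequality absorbs the terms of Step~2 into \eqref{eq:coer}. For some finite $q$, every value of $\phi_N$ and every $h\in E_N$, we obtain
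\[
-pI_N(\phi_N+h)-\frac14\|h\|_{H^\alpha}^2\leq-pI_N(\phi_N)+C\sum_{j,\ell}(1+Q_{j,\ell})^q.
\]
The right side is a function of $\phi_N$ alone. Its expectation is bounded in $N$, because $\E I_N(\phi_N)=0$. Now apply Lemma~\ref{le:maurey}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:meas}}

Jensen's inequality gives $\E e^{-pI_N(\phi_N)}\geq1$, and Proposition~\ref{pr:unif} gives the upper bound. The densities $e^{-I_N(\phi_N)}$ are bounded in $L^{2p}$ and converge almost surely by \eqref{eq:Iconv}. Hence they converge in $L^p$.\qed

\section{The wave dynamics}\label{sec:dyn}

Now let $\alpha>\frac67$, which means that $3\beta<\alpha-3\beta=4\alpha-3$. Increasing $s$ if necessary, we assume $3\beta<s<\alpha-3\beta$, and we fix $\eps>0$ with
\begin{equation}\label{eq:eps}
3\beta+3\eps\leq\min(s,\alpha-s).
\end{equation}
Fix $T>0$. We measure solutions and source terms respectively in the norms
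\[
\|w\|_X=\|w\|_{H^s}+\|w\|_{L^\infty},\qquad
\|f\|_Y=\|f\|_{H^{s-\alpha}}+\sup_{|\tau|\leq T}\|S(\tau)f\|_{L^\infty}.
\]
Then $X$ is an algebra, and $\|S(\tau)f\|_X\leq\|f\|_Y$ for $|\tau|\leq T$.

\subsection{The $L^\infty$ estimate}

We use Kolmogorov's criterion \cite[Theorem~I.2.1]{RY} in the following form. Let $(Z_\xi)$ be a continuous process with values in a Banach space, indexed by a box in $\R^3$ and vanishing at a fixed point of the box. If $\eps p>3$ and $\E\|Z_\xi-Z_{\xi'}\|^p\leq C_0^p|\xi-\xi'|^{\eps p}$, then $\E\sup_\xi\|Z_\xi\|^p\lesssim C_0^p$.

\begin{lem}\label{le:key}
Let $\Xi$ be a stationary field, and let $\Pi_A$ be the projector onto a set $A\subset\Z^2$ on which $\scal{k}\geq M\geq1$. For every finite $p$, uniformly in $A$ and $M$,
\begin{align}
\big\|\,\|\Pi_A\Xi\|_Y\big\|_{L^p(\Omega)}&\lesssim M^{-\eps}[\Xi]_{3\beta+\eps},\label{eq:key1}\\
\Big\|\sup_{\|g\|_{H^s}\leq1}\|\Pi_A(\Xi g)\|_Y\Big\|_{L^p(\Omega)}&\lesssim M^{-\eps}[\Xi]_{2\beta+\eps}.\label{eq:key2}
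\end{align}
\end{lem}

\begin{proof}
We may assume $\eps p>3$. The norm of $Y$ is lower semicontinuous under convergence of distributions, so by Fatou's lemma we may also assume that $A$ is finite.

With $r=3\beta+2\eps$, the bounds \eqref{eq:eps} and \eqref{eq:prod} give
\[
\|\Pi_A(\Xi g)\|_{H^{s-\alpha}}\leq M^{-\eps}\|\Xi g\|_{H^{-r}}\lesssim M^{-\eps}\|\Xi\|_{B^{-r}}\|g\|_{H^s}.
\]
By Lemma~\ref{le:mom}, this settles the Sobolev part of \eqref{eq:key2} and, with $g=1$, that of \eqref{eq:key1}.

For the $L^\infty$ part, let $\xi=(\tau,x)\in[-T,T]\times[0,2\pi]^2$ and
\[
K_\xi(y)=\frac1{4\pi^2}\sum_{k\in A}\frac{\sin(\tau\scal{k}^\alpha)}{\scal{k}^\alpha}e^{ik\cdot(x-y)}.
\]
Then
\begin{equation}\label{eq:kernel}
S(\tau)\Pi_A\Xi(x)=\scal{\Xi,K_\xi},\qquad
|S(\tau)\Pi_A(\Xi g)(x)|\leq\|K_\xi\Xi\|_{H^{-s}}\|g\|_{H^s}.
\end{equation}
The kernel vanishes at $\tau=0$. The increments of $\sin(\tau\scal{k}^\alpha)e^{ik\cdot x}$ are $O(\scal{k}^\eps|\xi-\xi'|^\eps)$, and $\alpha+\beta=1$. So $f=K_\xi-K_{\xi'}$ satisfies
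\[
\|f\|_{H^{-\beta-2\eps}}^2\lesssim|\xi-\xi'|^{2\eps}\sum_{\scal{k}\geq M}\scal{k}^{-2-2\eps}\lesssim M^{-2\eps}|\xi-\xi'|^{2\eps}.
\]
Since $3\beta+\eps-1\leq-\beta-2\eps$, Lemma~\ref{le:mom} gives
\[
\|\scal{\Xi,f}\|_{L^p(\Omega)}\lesssim[\Xi]_{3\beta+\eps}\,M^{-\eps}|\xi-\xi'|^\eps.
\]
Next let $a=2\beta+\eps$, so that $a-s\leq-\beta-2\eps$. We apply Minkowski's inequality, then Lemma~\ref{le:mom} to each Fourier coefficient of $f\Xi$, and then \eqref{eq:conv} to $\rho_{1-s}*\rho_a$:
\begin{align*}
\|f\Xi\|_{L^p(\Omega;H^{-s})}^2
&\lesssim[\Xi]_a^2\sum_{n,k}\scal{n}^{-2s}\scal{n-k}^{2a-2}|\widehat f(k)|^2\\
&\lesssim[\Xi]_a^2\|f\|_{H^{a-s}}^2\lesssim[\Xi]_a^2\,M^{-2\eps}|\xi-\xi'|^{2\eps}.
\end{align*}
Kolmogorov's criterion now bounds the suprema over $\xi$ of $|\scal{\Xi,K_\xi}|$ and $\|K_\xi\Xi\|_{H^{-s}}$. In view of \eqref{eq:kernel}, the lemma follows.
\end{proof}

\subsection{Convergence of the nonlinearities}

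Differentiating \eqref{eq:taylor}, we are led to define
\[
F_N(\phi,w)=\Pi_NU_N'(\Pi_N\phi+w)=\sum_{\ell=1}^{2m}\ell\,\Pi_N(\Xi_{\ell,N}w^{\ell-1}),\qquad
F(\phi,w)=\sum_{\ell=1}^4\ell\,\Xi_\ell w^{\ell-1}.
\]

\begin{prop}\label{pr:F}
There are measurable functions $L,\eta_N\geq0$ of $\phi$ with the following properties. For every finite $p$, we have $L\in L^p(\mu)$ and $\|\eta_N\|_{L^p(\mu)}\lesssim N^{-\delta}$. For $\mu$-almost every $\phi$, all $R\geq1$ and all $w,w'$ with $\|w\|_X,\|w'\|_X\leq R$,
\begin{gather}
\|F(\phi,0)\|_Y\leq L(\phi),\qquad\|F(\phi,w)-F(\phi,w')\|_Y\leq R^2L(\phi)\|w-w'\|_X,\label{eq:lip}\\
\|F_N(\phi,w)-F(\phi,w)\|_Y+\|F_N^\flat(\phi,w)-F(\phi,w)\|_Y\leq R^{2m}\eta_N(\phi).\label{eq:close}
\end{gather}
\end{prop}

\begin{proof}
We use \eqref{eq:key1} for $\ell=1$ and \eqref{eq:key2} for $\ell\geq2$. In both cases Corollary~\ref{co:Xi} controls the right side. Since $X$ is an algebra, the choice $\Xi=\Xi_\ell$, $A=\Z^2$, $M=1$ gives \eqref{eq:lip}. For \eqref{eq:close}, let $g=w^{\ell-1}$, so that $\|g\|_{H^s}\lesssim R^{2m}$, and write
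\[
\Pi_N(\Xi_{\ell,N}g)-\Xi_\ell g=\Pi_N\big((\Xi_{\ell,N}-\Xi_\ell)g\big)-(1-\Pi_N)(\Xi_\ell g).
\]
Apply Lemma~\ref{le:key} with $M=1$ to the first term and with $M=N$ to the second. The same argument applies to $U_N^\flat$.
\end{proof}

The remainders $w_N=u_N-z_N$ and $w_N^\flat=v_N-z_N$ satisfy Duhamel's formula
\begin{equation}\label{eq:duh}
w_N(t)=-\int_0^tS(t-t')F_N\big(z(t'),w_N(t')\big)\,dt'
\end{equation}
and its analogue with $F_N^\flat$.

\subsection{A global bound for the cubic equation}

\begin{lem}\label{le:glob}
Almost surely, $\liminf_{N\to\infty}\|w_N^\flat\|_{C([-T,T];X)}<\infty$.
\end{lem}

\begin{proof}
Since $F_N^\flat(z,w_N^\flat)=F_N^\flat(v_N,0)$, Duhamel's formula gives
\[
\|w_N^\flat\|_{C([-T,T];X)}\leq\int_{-T}^T\|F_N^\flat(v_N(t),0)\|_Y\,dt.
\]
The law of $(\phi_N,\psi_N)$, weighted by $e^{-I_N^\flat(\phi_N)}$, has density proportional to $e^{-\mathcal H}$ on $E_N\times E_N$, where $\mathcal H(f,g)=\frac12\|f\|_{H^\alpha}^2+\frac12\|g\|_{L^2}^2+I_N^\flat(f)$ is the Hamiltonian of \eqref{eq:v}. By Liouville's theorem this weighted law is invariant under the flow of \eqref{eq:v}. Therefore
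\begin{align*}
\E\Big[e^{-I_N^\flat(\phi_N)}\|w_N^\flat\|_{C([-T,T];X)}\Big]
&\leq2T\,\E\Big[e^{-I_N^\flat(\phi_N)}\|F_N^\flat(\phi,0)\|_Y\Big]\\
&\leq2T\,\big\|e^{-I_N^\flat(\phi_N)}\big\|_{L^2(\mu)}\|L+\eta_N\|_{L^2(\mu)}.
\end{align*}
This is bounded in $N$, by Proposition~\ref{pr:F} and by Proposition~\ref{pr:unif} for $U_N^\flat$, which requires only $c_2>0$. The weight converges almost surely to $e^{-I(\phi)}>0$ by \eqref{eq:Iconv}. Fatou's lemma finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:dyn}}

For each $t$, the field $z(t)$ has law $\mu$. By Fubini's theorem, almost surely \eqref{eq:lip} and \eqref{eq:close} hold with $\phi$ replaced by $z(t)$ for almost every $t$. By Minkowski's inequality and \eqref{eq:as}, we also have almost surely
\[
\Lambda:=\int_{-T}^TL(z(t))\,dt<\infty,\qquad e_N:=\int_{-T}^T\eta_N(z(t))\,dt=O(N^{-\delta}).
\]
Fix a sample for which these facts and Lemma~\ref{le:glob} hold. There are $R>1$ and an infinite set $\mathcal M$ of integers such that $\|w_M^\flat\|_{C([-T,T];X)}\leq R-1$ for $M\in\mathcal M$.

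Let $M\in\mathcal M$, let $N$ be arbitrary, and put $d(t)=\|w_N(t)-w_M^\flat(t)\|_X$. Suppose that $0\leq t\leq T$, and that $w_N$ exists and satisfies $\|w_N\|_X\leq R$ on $[0,t]$. Subtract the two Duhamel formulas \eqref{eq:duh}, replace $F_N$ and $F_M^\flat$ by $F$ using \eqref{eq:close}, and apply \eqref{eq:lip}. This gives
\[
d(t)\leq R^{2m}(e_N+e_M)+R^2\int_0^tL(z(t'))\,d(t')\,dt'.
\]
By Gronwall's lemma,
\begin{equation}\label{eq:gron}
d(t)\leq R^{2m}\exp(R^2\Lambda)\,(e_N+e_M).
\end{equation}
For large $N$ and $M$ the right side is at most $\frac12$, so that $\|w_N(t)\|_X\leq R-\frac12$. Since $w_N$ is continuous and $w_N(0)=0$, its norm never reaches $R$. In particular the solution of the ordinary differential equation \eqref{eq:u} exists up to time $T$, and \eqref{eq:gron} holds on $[0,T]$. Negative times are treated in the same way.

The argument applies equally with $w_N^\flat$ in place of $w_N$. Hence $(w_M^\flat)_{M\in\mathcal M}$ is a Cauchy sequence in $C([-T,T];X)$. Call its limit $w$. Letting $M\to\infty$ in \eqref{eq:gron}, we obtain
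\[
\|w_N-w\|_{C([-T,T];X)}+\|w_N^\flat-w\|_{C([-T,T];X)}=O(e_N)=O(N^{-\delta}).
\]
Taking $T=1,2,\dots$ proves the first assertion of the theorem.

Finally, for $\gamma<\alpha-1$ we have $(\phi,\psi)\in H^\gamma\times H^{\gamma-\alpha}$ almost surely, so $z_N\to z$ in $H^\gamma$ uniformly in time. Thus $u_N$ and $v_N$ both converge to $z+w$ in $C([-T,T];H^\gamma)$ for every $T$, which gives the second assertion.\qed

\appendix

\section{Two lattice sums}\label{app}

\begin{proof}[Proof of \eqref{eq:conv}]
Consider $\sum_n\scal{n}^{2a-2}\scal{k-n}^{2b-2}$. On the region $|n|\leq|k|/2$, the second factor is comparable to $\scal{k}^{2b-2}$ and the first sums to $O(\scal{k}^{2a})$. The region $|k-n|\leq|k|/2$ is symmetric. Elsewhere $\scal{n}\sim\scal{k-n}$, and the contribution is at most a constant times $\sum_{|n|>|k|/2}\scal{n}^{2a+2b-4}\lesssim\scal{k}^{2a+2b-2}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:coef}]
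Let $k(\xi)$ be the lattice point nearest to $\xi\in\R^2$, and put $q(\xi)=\scal{k(\xi)}^{-2\alpha}-|\xi|^{-2\alpha}$. Since $\frac12<\alpha<1$, the function $q$ is locally integrable and is $O(|\xi|^{-2\alpha-1})$ at infinity. The sets $\{|k(\xi)|\leq N\}$ and $\{|\xi|\leq N\}$ differ by a set of area $O(N)$ on which $|\xi|\sim N$. Hence
\[
\widetilde\sigma_N^2-\sigma^2N^{2\beta}=\frac1{4\pi^2}\int_{|\xi|\leq N}q\,d\xi+O(N^{1-2\alpha})=b+O(N^{1-2\alpha}),\qquad b=\frac1{4\pi^2}\int_{\R^2}q\,d\xi.
\]
As $4\beta<1$, this gives $\sigma_N^2=\sigma^2+bN^{-2\beta}+O(N^{-4\beta})$. Now $\ov a_{j,N}=A_j(\sigma_N^2)$ and $\ov a_j=A_j(\sigma^2)$ for a polynomial $A_j$, and $A_1(\sigma^2)=0$. Taylor's formula yields \eqref{eq:coef}, with $\lambda_0=bA_1'(\sigma^2)$.
\end{proof}

\end{document}
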